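\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\JJ}{\widetilde J}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Manifolds isospectral on $p$-forms for prescribed values of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J53; Secondary 20H15}

\begin{document}

\begin{abstract}
Miatello and Rossetti asked whether every subset of $\{0,\dots,n\}$ is the set of degrees in which some pair of compact $n$-manifolds is isospectral. For $n\ge18$ we realize every subset that omits at least four degrees, and at least three if $n$ is even. A subset that omits just one degree $p\neq n/2$ never occurs. The examples are torus bundles over hyperbolic surfaces. Subsets that are stable under $p\mapsto n-p$ and omit at least three degrees are realized in every dimension by orientable locally symmetric spaces. Flat manifolds of large dimension realize any pattern in the degrees up to a given bound. We also give two isospectral closed $4$-manifolds, only one of which is orientable.
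\end{abstract}

\maketitle

\section{Introduction}

For closed connected Riemannian $n$-manifolds $M,M'$, let $I(M,M')$ be the set of $p\in\{0,\dots,n\}$ for which they are $p$-isospectral, that is, have the same spectrum of the Hodge Laplacian on $p$-forms. In \cite{MR1}, Miatello and Rossetti proved a multiplicity formula for flat manifolds and used it to obtain several unexpected sets $I(M,M')$, such as $\{n/2\}$ and the set of odd degrees. They left open whether every subset $I$ of $\{0,\dots,n\}$ occurs (\cite[Remark 5.10]{MR1}; see also \cite[Question 1.1]{La}).

The purpose of this article is to settle this question, in each dimension $n\ge18$, for all but $O(n^3)$ of the $2^{n+1}$ subsets, and for all but $O(n^2)$ of them if $n$ is even. Throughout, $J$ denotes the complement of $I$ in $\{0,\dots,n\}$, and $I$ is called \emph{symmetric} if it is stable under $p\mapsto n-p$. We construct the following pairs.

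\smallskip
-- For $n\ge18$ and any $I$ with $|J|\ge4$, two $n$-manifolds with $I(M,M')=I$. If $n$ is even, it suffices that $|J|\ge3$, or that $J$ consists of two degrees of the same parity (Theorem \ref{main}). This is the main result.

-- For any $n$ and any symmetric $I$ with $|J|\ge3$, two orientable manifolds locally isometric to $\HH\times\R^{n-2}$ with $I(M,M')=I$ (Theorem \ref{sym}). For even $n$, no other proper subset occurs for orientable manifolds with equal Euler characteristics.

-- For any $k$ and any $I\subset\{0,\dots,k\}$, two flat manifolds with $I(M,M')\cap\{0,\dots,k\}=I$ (Theorem \ref{flat}). Here the dimension is large and is not prescribed.

-- For any $n\ge4$, two closed $0$-isospectral $n$-manifolds, exactly one of which is orientable (Example \ref{orient}). This answers a question recorded in \cite{MR2} and \cite[\S7]{BW}.

\smallskip
The method is to make the differences of the heat traces of $M$ and $M'$ proportional to the coefficients of a polynomial chosen in advance. A variation on Sunada's method \cite{Su} turns a rational combination of equivariant heat traces into such a difference (Proposition \ref{crit}). Rotations of a flat torus then supply the palindromic polynomials, which suffice for symmetric sets. Neither orientable nor flat manifolds can give any other set (Remarks \ref{obs} and \ref{flatsym}). To go further we use torus bundles with infinite monodromy, to which we adapt the trace computation behind \cite[Theorem 3.1]{MR1}.

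Earlier work treats particular sets or particular families of sets. Gordon \cite{Go} found the first pair that is $0$- but not $1$-isospectral. Ikeda \cite{Ik} gave, for each $k$, lens spaces that are $p$-isospectral for $p\le k$ but not for $p=k+1$. Gordon and Rossetti \cite{GR} studied the middle degree. Further sets were found among lens spaces by the computations of Gornet and McGowan \cite{GM} and of Lauret \cite{La}. Lauret, Miatello and Rossetti \cite{LMR} gave flat $8$-manifolds with $J=\{0,4,8\}$, and Bartel and Page \cite{BP} gave hyperbolic $3$-orbifolds that are $0$- but not $1$-isospectral. We know of no earlier pair of closed manifolds for which $I(M,M')$ is not symmetric. As for orientability, it is inaudible for surfaces with boundary \cite{BW} and audible among closed flat manifolds \cite{MR2}.

\section{Preliminaries}

For an isometry $g$ of a closed Riemannian manifold $X$, we put
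\[
Z(X,g)=\sum_p(-y)^p\,\tr\big(g^*e^{-t\Delta_p}\big),\qquad Z(X)=Z(X,\Id),
\]
where $\Delta_p\ge0$ is the Hodge Laplacian. This is a polynomial in $y$ whose coefficients are functions of $t>0$. Thus $p\in I(M,M')$ if and only if the coefficient of $y^p$ in $Z(M)-Z(M')$ vanishes identically.

The expression $Z(X,g)$ is multiplicative for Riemannian products and depends only on the conjugacy class of $g$. Its value at $y=1$ is the Lefschetz number of $g$. If a finite group $H$ acts freely by isometries, then
\begin{equation}\label{quot}
Z(H\backslash X)=|H|^{-1}\sum_{h\in H}Z(X,h).
\end{equation}

A function $f\colon G\to\Q$ on a finite group is a \emph{rational class function} if $f(g)$ depends only on the conjugacy class of the subgroup $\langle g\rangle$. By Artin's theorem \cite[\S13.1]{Se}, such a function is a rational combination of the permutation characters of the sets $G/C$, with $C$ cyclic.

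It is a familiar fact in Sunada's method that elements of equal order have the same cycle type in a regular representation. The next lemma perturbs this construction on a prescribed set of elements.

\begin{lemma}\label{groups}
Let $f$ be a rational class function on a finite group $G$. There exist a finite group $H$, abelian if $G$ is abelian, a homomorphism $\pi\colon H\to G$, embeddings $\iota,\iota'\colon H\to S_N$, nontrivial permutations $a,b\in S_N$ with different numbers of fixed points, and $\kappa>0$, such that
\begin{equation}\label{diff}
\sum_{h\in H}\big(\Psi(\iota h,\pi h)-\Psi(\iota'h,\pi h)\big)
=\kappa\sum_{g\in G}f(g)\big(\Psi(a,g)-\Psi(b,g)\big)
\end{equation}
for every function $\Psi$ on $S_N\times G$ that is invariant under conjugation in the first variable.
\end{lemma}

\begin{proof}
If $f=0$, take $H$ trivial and $a,b\in S_3$ of orders $2$ and $3$. Otherwise we rescale $f$ to have integer values. Let $r=\max|f|$, $m=2|G|$ and $H=G\times\Z_m^r$. Let $\pi$ be the projection and $e_1,\dots,e_r$ the standard basis of $\Z_m^r$. The two sets
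\[
C_\pm=\{(g,ue_i): g\in G,\ u\in\Z_m^\times,\ 1\le i\le\pm f(g)\}
\]
are disjoint and consist of elements of order $m$. Their indicator functions are rational class functions on $H$. Hence, for some integer $\nu>0$, both $\nu1_{C_+}$ and $\nu1_{C_-}$ are integral combinations of permutation characters.

The action of $H$ by left translation on the set of its subsets has character $\chi(h)=2^{|H|/\operatorname{ord}(h)}$. Every coset space $H/C$ occurs in it, as the orbit of the subset $C$. Therefore, for a large integer $k$, the functions $k\chi+\nu1_{C_\pm}$ are the characters of two $H$-sets, each containing a regular orbit. Both sets have $N=k\chi(1)$ elements. They define $\iota$ (for the sign $+$) and $\iota'$ (for the sign $-$).

The cycle type of $h$ on either set is determined by the numbers of fixed points of $h^d$, for $d\mid\operatorname{ord}(h)$. If $d>1$, then $h^d\notin C_+\cup C_-$. It follows that $\iota h$ and $\iota'h$ are conjugate for $h\notin C_+\cup C_-$. It also follows that all elements of $\iota(C_+)\cup\iota'(C_-)$ are conjugate to one permutation $a$, and all elements of $\iota'(C_+)\cup\iota(C_-)$ to one permutation $b$. Both have order $m$, and $a$ has $\nu$ more fixed points than $b$. This gives \eqref{diff} with $\kappa=|\Z_m^\times|$.
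\end{proof}

We next choose a surface whose equivariant spectrum distinguishes two given elements of a finite group.

\begin{lemma}\label{surface}
Let $\Omega=\Omega_0\times\Z_2$ be a finite group and $\epsilon=\pm1$. Let $\alpha,\beta\in\Omega\setminus\Omega_0$, with $\beta$ not conjugate to $\alpha^{\pm1}$. There exist a closed hyperbolic surface $\Pi\backslash\HH$ and a surjection $\Pi\to\Omega$, factoring through a free group, with the following property. If $\Gamma_0$ is its kernel, then $\Sigma=\Gamma_0\backslash\HH$ is orientable and the free action of $\Omega$ on $\Sigma$ satisfies
\begin{equation}\label{surf}
Z(\Sigma,\alpha)-Z(\Sigma,\beta)=(1-y)(1-\epsilon y)\,\phi(t),\qquad\phi\not\equiv0.
\end{equation}
If $\epsilon=1$, this action preserves orientation.
\end{lemma}

\begin{proof}
Choose $r\ge1$ generators of $\Omega_0$. Form the connected sum of $r$ tori with a torus if $\epsilon=1$, or with a Klein bottle if $\epsilon=-1$. Its fundamental group is
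\[
\Pi=\langle u_0,v_0,\dots,u_r,v_r\mid u_0v_0u_0^{-1}v_0^{-\epsilon}[u_1,v_1]\cdots[u_r,v_r]\rangle .
\]
Send every $v_i$ to $1$, send $u_0$ to $\alpha$, and send $u_1,\dots,u_r$ to the generators of $\Omega_0$. This surjection factors through the free group on the $u_i$. The orientation character of $\Pi$ is $\epsilon$ on $u_0$ and $1$ on the other generators. Hence $\Sigma$ is orientable, $\Omega_0$ preserves its orientation, and every $\omega\in\Omega\setminus\Omega_0$ has degree $\epsilon$.

For such an $\omega$ put $k_p(\omega)=\tr(\omega^*e^{-t\Delta_p})$. The Hodge star gives $k_2=\epsilon k_0$. Since $\omega$ has no fixed point, $k_0-k_1+k_2=0$. Thus $Z(\Sigma,\omega)=(1-y)(1-\epsilon y)k_0(\omega)$, and it remains to choose the metric so that $k_0(\alpha)\not\equiv k_0(\beta)$.

The class $u_0$ is represented by a simple closed curve. Complete it to a pants decomposition, and take a hyperbolic metric in which this curve has length $1/8$ and the other pants curves have length $1/4$. On a closed orientable hyperbolic surface, the primitive closed geodesics of length at most $1$ are simple and pairwise disjoint \cite[Ch.~4]{Bu}. Applying this, on the orientation cover if $\epsilon=-1$, we see that $u_0^{\pm1}$ give the only closed geodesics of length at most $1/8$.

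Now $L(\omega)=\min_{z\in\Sigma}\operatorname{dist}(z,\omega z)$ is the least length of a closed geodesic of $\Pi\backslash\HH$ whose class maps to a conjugate of $\omega$. So $L(\alpha)=1/8<L(\beta)$. By Varadhan's formula \cite{Va}, the heat kernel of $\Sigma$ satisfies $-4t\log K_t(z,z')\to\operatorname{dist}(z,z')^2$ uniformly as $t\to0$. Since $k_0(\omega)=\int_\Sigma K_t(\omega z,z)\,dz$, we get $-4t\log k_0(\omega)\to L(\omega)^2$. Hence $k_0(\alpha)\not\equiv k_0(\beta)$.
\end{proof}

\begin{remark}\label{obs}
We record the elementary obstructions. Suppose that $I(M,M')$ has complement $\{p\}$. Setting $y=1$ shows that the two heat traces on $p$-forms differ by the constant $\pm(\chi(M)-\chi(M'))$, which must therefore be nonzero. On any closed manifold the small-time heat expansions in degrees $p$ and $n-p$ agree, because their coefficients are integrals of local invariants. Hence $n-p\notin I(M,M')$. So $J=\{p\}$ forces $p=n/2$ and $\chi(M)\ne\chi(M')$.

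If $M$ and $M'$ are orientable, then $I(M,M')$ is symmetric by Hodge duality. If in addition $n$ is even and $\chi(M)=\chi(M')$, setting $y=1$ also excludes $J=\{p,n-p\}$.
\end{remark}

\section{Equivariant spectrum of torus bundles}

Let $(Y,g_Y)$ be a Riemannian manifold, and let $g_z$, $z\in Y$, be a smooth family of translation invariant metrics on $T=T^k=\R^k/\Z^k$. We give $Y\times T$ the metric $g_Y+g_z$. Let a group $\Gamma$ act on $Y$, and let $\rho\colon\Gamma\to GL_k(\Z)$ be a homomorphism such that all the maps
\[
\gamma(z,v)=(\gamma z,\rho(\gamma)v)
\]
are isometries. Let $\Gamma_0$ be a normal subgroup acting freely, properly discontinuously and cocompactly on $Y$. Then $\Gamma/\Gamma_0$ acts on the closed manifold $E=\Gamma_0\backslash(Y\times T)$. We call a form on $E$ \emph{$T$-invariant} if its lift is invariant under the translations of $T$.

In the proof of \cite[Theorem 3.1]{MR1}, only the Fourier modes fixed by an isometry contribute to its trace. The same holds here with modes replaced by orbits of modes. The decomposition by orbits is well known for Sol manifolds (see \cite{BDV}).

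\begin{theorem}\label{trace}
Let $\gamma\in\Gamma$, and assume that no matrix in $\rho(\gamma\Gamma_0)$ has the eigenvalue $1$. Then the trace of $\gamma^*$ on any eigenspace $\mathcal H$ of $\Delta_p$ on $E$ equals its trace on the subspace of $T$-invariant forms in $\mathcal H$.
\end{theorem}

\begin{proof}
We use complex forms. Lift $\omega\in\mathcal H$ to $Y\times T$ and expand it as $\sum_{w\in\Z^k}\omega_w$, where translation by $u\in T$ multiplies $\omega_w$ by $e^{2\pi i\,w\cdot u}$. The series converges absolutely, with all derivatives, on compact sets. Translations are isometries, so each $\omega_w$ satisfies the same eigenvalue equation as $\omega$. Moreover $\gamma'^*(\omega_w)=(\gamma'^*\omega)_{\rho(\gamma')^tw}$ for $\gamma'\in\Gamma$.

Hence, for each orbit $\mathcal O$ of $\rho(\Gamma_0)^t$ in $\Z^k$, the form $\sum_{w\in\mathcal O}\omega_w$ descends to $E$ and lies in $\mathcal H$. We get a decomposition $\mathcal H=\bigoplus_{\mathcal O}\mathcal H_{\mathcal O}$, and $\gamma^*$ maps $\mathcal H_{\mathcal O}$ to $\mathcal H_{\rho(\gamma)^t\mathcal O}$. Only the orbits fixed by $\rho(\gamma)^t$ contribute to the trace. If the orbit of $w$ is fixed, then $\rho(\gamma')^tw=w$ for some $\gamma'\in\gamma\Gamma_0$, so $w=0$.
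\end{proof}

When $Y$ is a point, this says that a linear isometry $B$ of a flat torus satisfies
\begin{equation}\label{torus}
Z(T,B)=\det(\Id-yB)\qquad\text{if }\det(\Id-B)\ne0 .
\end{equation}
Such a $B$ has determinant $(-1)^k$. This restriction disappears for matrices of infinite order, as the following example shows.

\begin{example}\label{orient}
Let
\[
A=\begin{bmatrix}1&1&1\\1&2&2\\1&2&3\end{bmatrix}.
\]
This matrix is positive definite, with $\det A=1$ and $\det(\Id-A)=-1$. Hence no $\pm A^m$ with $m$ odd has the eigenvalue $1$. Take $Y=\R$ and $g_z(v,v)=\|A^{-z}v\|^2$. The maps $\gamma_\pm(z,v)=(z+1,\pm Av)$ are commuting isometries of $\R\times T^3$ with the same square. Let $\Gamma=\langle\gamma_+,\gamma_-\rangle$, $\Gamma_0=\langle\gamma_+^2\rangle$ and $M_\pm=\langle\gamma_\pm\rangle\backslash(\R\times T^3)$.

Both $M_+$ and $M_-$ are quotients of $E$ by free involutions. The two involutions act in the same way on functions of $z$ alone. By Theorem \ref{trace} they have the same trace on every eigenspace of $\Delta_0$, so $M_+$ and $M_-$ are $0$-isospectral by \eqref{quot}. Since $\det A=1$ and $\det(-A)=-1$, the manifold $M_+$ is orientable and $M_-$ is not. Products with a flat torus give such pairs in every dimension $n\ge4$.
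\end{example}

\begin{proposition}\label{crit}
Let $f$ be a rational class function on $G$, and let $N,a,b$ be as in Lemma \ref{groups}. Suppose that $S_N\times G$ acts by isometries on a closed connected manifold $X$, and that $(s,g)$ has no fixed point when $s\ne1$. Then there are manifolds $M,M'$, finitely covered by $X$, and $c>0$ such that
\[
Z(M)-Z(M')=c\sum_{g\in G}f(g)\big(Z(X,(a,g))-Z(X,(b,g))\big).
\]
\end{proposition}

\begin{proof}
The group $H$ acts on $X$ through $(\iota,\pi)$ and through $(\iota',\pi)$. Both actions are free, because $\iota$ and $\iota'$ are injective. Let $M,M'$ be the quotients, and apply \eqref{quot} and \eqref{diff}.
\end{proof}

\section{$p$-Isospectral manifolds with finite monodromy}

This section treats symmetric sets and flat manifolds. Let $\PP_{2j}$ be the space of $P\in\Q[y]$ such that $y^{2j}P(1/y)=P(y)$. With $w=y+y^{-1}$, it consists of the products of $y^j$ by the polynomials of degree at most $j$ in $w$.

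Let $\JJ=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and let $\Z_4^j$ act on $T^{2j}=(T^2)^j$ by powers of $\JJ$. Let $\mathcal B\subset\Z_4^j$ be the set of elements without the eigenvalue $1$. An element $B$ with $i$ blocks $\JJ$ and $j-i$ blocks $-\Id$ has $\det(\Id-yB)=y^jw^i(w+2)^{j-i}$, and these polynomials form a basis of $\PP_{2j}$. By \eqref{torus}, each $P\in\PP_{2j}$ can therefore be written as
\begin{equation}\label{pal}
P(y)=\sum_{B\in\mathcal B}f_P(B)\,Z(T^{2j},B),\qquad f_P(B)=f_P(B^{-1})\in\Q .
\end{equation}
Extended by zero, $f_P$ is a rational class function on $\Z_4^j$.

\begin{theorem}\label{sym}
Let $I\subset\{0,\dots,n\}$ be symmetric, with complement $J$. If $|J|\ge3$, there are closed connected orientable manifolds $M,M'$, locally isometric to $\HH\times\R^{n-2}$, with $I(M,M')=I$. If $n$ is even and $|J|=2$, the same holds without orientability.
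\end{theorem}

\begin{proof}
Fix $P\in\PP_{2j}$ and $\epsilon=\pm1$. On $G=\Z_2\times\Z_4^j$ define $f(1,B)=f_P(B)$ and $f(0,B)=0$, and take $N,a,b$ from Lemma \ref{groups}. Apply Lemma \ref{surface} with $\Omega_0=S_N$, $\alpha=(a,1)$ and $\beta=(b,1)$. Proposition \ref{crit}, for $X=\Sigma\times T^{2j}$, gives manifolds of dimension $2j+2$ with
\begin{equation}\label{even}
Z(M)-Z(M')=c\,\phi(t)\,(1-y)(1-\epsilon y)P(y).
\end{equation}
They are orientable if $\epsilon=1$. Taking products with a circle multiplies \eqref{even} by $1-y$ and by a positive function of $t$. It remains to obtain in this way a polynomial $W=\sum_{p\in J}c_py^p$ with all $c_p\ne0$.

If $|J|\ge3$, then $J$ contains at least two orbits of $p\mapsto n-p$. For $n$ even we can thus choose nonzero rationals with $c_{n-p}=c_p$ and $\sum c_p=0$. Then $y^nW(1/y)=W(y)$, so the zero of $W$ at $1$ has even order, and $W\in(1-y)^2\PP_{n-2}$. For $n$ odd we choose them with $c_{n-p}=-c_p$ and $\sum_{p<n/2}(2p-n)c_p=0$. Then $W(1)=W'(1)=0$ and the zero has odd order, so $W\in(1-y)^3\PP_{n-3}$.

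Finally, if $n$ is even and $J=\{p,n-p\}$ with $p\neq n/2$, take $W=y^p-y^{n-p}\in(1-y^2)\PP_{n-2}$ and $\epsilon=-1$.
\end{proof}

If we do not fix the dimension, the surface can be replaced by a torus.

\begin{theorem}\label{flat}
For every $k\ge0$ and every $I\subset\{0,\dots,k\}$, there are non-isometric compact orientable flat manifolds $M,M'$, with abelian holonomy, such that $I(M,M')\cap\{0,\dots,k\}=I$.
\end{theorem}

\begin{proof}
Let $j=k+1$. Choose a nonzero $P\in\PP_{2j}$ whose coefficient of $y^p$, for $p\le k$, vanishes exactly when $p\in I$. Let $\ell>k$ be an odd prime, and let $T_\ell$ be the flat torus of dimension $\ell-1$ with lattice $\{v\in\Z^\ell:\sum v_i=0\}$. The group $\Z_\ell$ acts on it by cyclic shifts, and $Z(T_\ell,u)=(1-y^\ell)/(1-y)$ for $u\ne0$, by \eqref{torus}.

On $G=\Z_\ell\times\Z_4^j$ define $f(u,B)=f_P(B)$ for $u\neq0$ and $f(0,B)=0$, and apply Lemma \ref{groups}. As $H$ is abelian, the permutation representation $\iota$ is a sum of $N$ characters. These define an action of $H$ on $T^N\cong U(1)^N$ by translations, which is free because $\iota$ is injective. For this action
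\[
Z(T^N,h)=(1-y)^N\theta_{\iota h}(t),\qquad
\theta_s(t)=\prod_\zeta\ \sum_{m\in\Z}\zeta^me^{-4\pi^2m^2t},
\]
where $\zeta$ runs through the eigenvalues of the permutation matrix $s$. The coefficient of $e^{-4\pi^2t}$ in $\theta_s$ is twice the number of fixed points of $s$. Hence $\theta_a\not\equiv\theta_b$.

Let $M$ be the quotient of $T^N\times(T_\ell)^N\times T^{2j}$ by $H$, which acts on the last two factors through $\pi$. Define $M'$ in the same way from $\iota'$. Both are flat and orientable, with abelian holonomy. By \eqref{quot} and \eqref{diff},
\[
Z(M)-Z(M')=c\,\big(\theta_a(t)-\theta_b(t)\big)(1-y^\ell)^NP(y),\qquad c>0.
\]
This is nonzero, and $(1-y^\ell)^NP\equiv P$ modulo $y^{k+1}$.
\end{proof}

\begin{remark}\label{flatsym}
For flat manifolds $I(M,M')$ is always symmetric, even without orientability. Indeed, Poisson summation in the multiplicity formula of \cite{MR1} (see \cite[\S4]{MR2}) gives
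\[
\tr e^{-t\Delta_p}=\sum_{d,l}c_{p,d,l}\,t^{-d/2}e^{-l^2/4t},
\]
where $l\ge0$ runs through a discrete set. The terms with a given $d$ come from the holonomy elements $B$ with $\dim\ker(B-\Id)=d$, and depend on $p$ only through the factors $\tr\Lambda^pB$. Since $\tr\Lambda^{n-p}B=\det B\cdot\tr\Lambda^pB$ and $\det B=(-1)^{n-d}$, we have $c_{n-p,d,l}=(-1)^{n-d}c_{p,d,l}$. The coefficients can be read off successively as $t\to0$, so the $p$-spectrum determines the $(n-p)$-spectrum.
\end{remark}

\section{$p$-Isospectral manifolds with infinite monodromy}

We now drop the symmetry assumption.

\begin{theorem}\label{main}
Let $n\ge18$, and let $I\subset\{0,\dots,n\}$ have complement $J$. Assume one of the following:
\begin{enumerate}
\item[(i)] $|J|\ge4$;
\item[(ii)] $n$ is even and $|J|=3$;
\item[(iii)] $n$ is even and $J$ consists of two integers of the same parity.
\end{enumerate}
Then there are closed connected Riemannian $n$-manifolds $M,M'$ that are $p$-isospectral if and only if $p\in I$. They are torus bundles over hyperbolic surfaces and have a common finite Riemannian cover.
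\end{theorem}

This will follow from a more precise statement.

\begin{theorem}\label{poly}
Let $n\ge18$ be even, let $\epsilon=\pm1$, and let $P\in\Q[y]$ be any polynomial of degree at most $n-2$. There are $T^{n-2}$-bundles $M,M'$ over closed connected hyperbolic surfaces, with a common finite Riemannian cover, such that
\[
Z(M)-Z(M')=\phi(t)\,(1-y)(1-\epsilon y)P(y),\qquad\phi\not\equiv0 .
\]
\end{theorem}

We first describe the monodromy group. Let $U=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$. Its eigenvalues are $\lambda=(1+\sqrt5)/2$ and $-\lambda^{-1}$, and
\[
\JJ^2=-\Id,\qquad\JJ U\JJ^{-1}=-U^{-1}.
\]
Write $\R^{12}=\bigoplus_{1\le i<j\le4}V_{ij}$, where each plane $V_{ij}$ is a copy of $\R^2$ with lattice $\Z^2$. We use three kinds of elements of $GL_{12}(\Z)$.

-- The group $D\cong\Z_2^6$ consists of the maps acting by $\pm\Id$ on each plane.

-- For $\xi\in\Z^4$, the map $U^\xi$ acts by $U^{\xi_i-\xi_j}$ on $V_{ij}$.

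-- For $\sigma\in S_4$, the map $\hat\sigma$ sends $V_{ij}$ to $V_{\sigma i,\sigma j}$ by $\Id$ if $\sigma i<\sigma j$, and to $V_{\sigma j,\sigma i}$ by $\JJ$ otherwise.

\noindent
Define $\sigma\xi$ by $(\sigma\xi)_{\sigma i}=\xi_i$. The relations above give $\hat\sigma_1\hat\sigma_2\in D\,\widehat{\sigma_1\sigma_2}$ and $\hat\sigma U^\xi\hat\sigma^{-1}\in DU^{\sigma\xi}$, with $\hat\sigma U^\xi\hat\sigma^{-1}=U^{\sigma\xi}$ when $\xi\in2\Z^4$. Hence
\[
\A=\{dU^\xi\hat\sigma: d\in D,\ \xi\in\Z^4,\ \sigma\in S_4\}
\]
is a group in which $D$ is normal, and $\NN=\{U^\eta:\eta\in8\Z^4\}$ is a normal subgroup of finite index that commutes with $D$.

For $i<j$ let $e_{ij}\in V_{ij}$ be a unit $\lambda$-eigenvector of $U$, and put $e_{ji}=\JJ e_{ij}$. For $A=dU^\xi\hat\sigma$ and every ordered pair $i\ne j$ we have
\begin{equation}\label{mono}
Ae_{ij}=\pm\lambda^{\xi_{\sigma i}-\xi_{\sigma j}}\,e_{\sigma i,\sigma j},
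\end{equation}
with the sign $+$ when $A\in\NN$. For $x\in\mathfrak a=\R^4/\R(1,1,1,1)$, let $g_x$ be the flat metric on $T^{12}$ for which the twelve vectors $\lambda^{x_i-x_j}e_{ij}$ are orthonormal. It has volume $1$. By \eqref{mono}, $A$ carries $g_x$ to $g_{A\cdot x}$, where $A\cdot x=\xi+\sigma x$. This defines an affine action of $\A$ on $\mathfrak a$.

An element $A=dU^\xi\hat\sigma$ permutes the six planes. The \emph{return map} $R$ of an orbit of length $l$ is the restriction of $A^l$ to one of its planes. It is well defined up to conjugacy in $\langle U,\JJ\rangle$, and the orbit contributes the factor $\det(\Id-y^lR)$ to $\det(\Id-yA)$. If $\sigma$ is a $3$-cycle or a $4$-cycle, the planes indexed by the pairs $\{i,\sigma i\}$, with $\sigma i\ne i$, form one orbit, which we call the \emph{polygon} of $A$. For other $\sigma$ there is no polygon. Let $D_A$ be the subgroup of $D$ acting trivially on the planes of the polygon. It is normalized by $A$. We put
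\[
P_A(y)=|D_A|^{-1}\sum_{d\in D_A}\det(\Id-y\,dA).
\]

\begin{definition}
An element $A\in\A$ is \emph{admissible} if its polygon, when there is one, has return map $-\Id$, and every other return map is either $\pm U^e$ with $8\nmid e$, or $\pm U^e\JJ$ with $e$ even.
\end{definition}

\begin{lemma}\label{adm}
Let $A$ be admissible.
\begin{enumerate}
\item[(i)] $A$ does not have the eigenvalue $1$.
\item[(ii)] $P_A$ is the product of $(1+y^l)^2$ for the polygon and of $1+\det(R)\,y^{2l}$ for each other orbit.
\item[(iii)] If $m>0$ is prime to $6$, every $A'\in D_AA^m\NN$ is admissible, with $D_{A'}=D_A$ and $P_{A'}=P_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e\ne0$ the eigenvalues of $\pm U^e$ have modulus different from $1$, and for $e$ even $(U^e\JJ)^2=-\Id$. This proves (i). Multiplication by $D_A$ changes independently the signs of the return maps off the polygon. Since the mean of $\det(\Id\pm y^lR)$ is $1+\det(R)y^{2l}$, we get (ii).

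For (iii), note that $\sigma^m=\sigma^{\pm1}$. So $A^m$ has the same orbits and polygon as $A$, and its return maps are the odd powers $R^m$. Multiplication by $U^\eta\in\NN$ multiplies each return map by a power of $U^8$. On the polygon this power is trivial, by \eqref{mono} and $\sum_i(\eta_i-\eta_{\sigma i})=0$. These operations, and the sign changes from $D_A$, preserve admissibility and the determinants of the return maps.
\end{proof}

\begin{lemma}\label{span}
For $j\ge2$, the spaces $P_A\,\PP_{2j}$, with $A$ admissible, span all rational polynomials of degree at most $2j+12$.
\end{lemma}

\begin{proof}
The table lists seven admissible elements $A=U^\xi\hat\sigma$. A subscript indicates the length of an orbit when it exceeds $1$. The entries $-\Id$ belong to the polygons.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
$\sigma$&$\xi$&return maps&$P_A$\\\hline
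$1$&$(0,2,4,6)$&$U^{\xi_i-\xi_j}$, no odd exponent&$(1+y^2)^6$\\
$1$&$(0,1,2,3)$&$U^{\xi_i-\xi_j}$, four odd exponents&$(1+y^2)^2(1-y^2)^4$\\
$(12)$&$(0,0,1,3)$&$\JJ,\ U^{-2},\ (U^{-2})_2,\ (U^{-6})_2$&$(1+y^2)^2(1+y^4)^2$\\
$(1234)$&$(0,0,0,0)$&$(-\Id)_4,\ (\JJ)_2$&$(1+y^4)^3$\\\hline
$1$&$(0,2,4,1)$&$U^{\xi_i-\xi_j}$, three odd exponents&$(1+y^2)^3(1-y^2)^3$\\
$(12)$&$(0,0,1,2)$&$\JJ,\ U^{-1},\ (U^{-2})_2,\ (U^{-4})_2$&$(1-y^4)(1+y^4)^2$\\
$(123)$&$(0,0,0,1)$&$(-\Id)_3,\ (U^{-3})_3$&$(1+y^3)^2(1-y^6)$\\\hline
\end{tabular}
\end{center}
In terms of $w=y+y^{-1}$, the first four polynomials, divided by $y^6$, are
\[
w^6,\qquad w^2(w^2-4)^2,\qquad w^2(w^2-2)^2,\qquad(w^2-2)^3 .
\]
Their span contains $1,w^2,w^4,w^6$. Hence the first four spaces $P_A\PP_{2j}$ span $\PP_{2j+12}$.

The last three polynomials, divided by $(1-y^2)y^5$, are
\[
w^5-4w^3,\qquad w^5-4w^3+4w,\qquad w^5-4w^3+2w^2+3w-2 .
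\]
Their span contains $w$, $w^2-1$ and $w^5-4w^3$. Multiplying these by $1,w,w^2$, we obtain first $w,w^2,w^3$, then $1,w^4$, and then $w^5,w^6,w^7$. Since $j\ge2$, the last three spaces span $(1-y^2)\PP_{2j+10}$.

The spaces $\PP_{2j+12}$ and $(1-y^2)\PP_{2j+10}$ are the two eigenspaces of the involution $P(y)\mapsto y^{2j+12}P(1/y)$. The lemma follows.
\end{proof}

We now build bundles with monodromy in $\A$. Let $\Gamma\backslash\HH$ be a closed hyperbolic surface and $\rho\colon\Gamma\to\A$ a homomorphism. Let $\Gamma_0$ be a normal subgroup of finite index with $\rho(\Gamma_0)\subset\NN$. A bundle of affine spaces has a smooth section, so there is a smooth map $x\colon\HH\to\mathfrak a$ with $x(\gamma z)=\rho(\gamma)\cdot x(z)$. Give the fiber of $\HH\times T^{12}$ over $z$ the metric $g_{x(z)}$. Then $D\rtimes\Gamma$ acts by the isometries
\[
d\gamma\,(z,v)=(\gamma z,\,d\rho(\gamma)v).
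\]
The subgroup $\Gamma_0$ is normal in $D\rtimes\Gamma$, because $\NN$ commutes with $D$. So we are in the setting of Section 3. Put $E=\Gamma_0\backslash(\HH\times T^{12})$ and $\Sigma=\Gamma_0\backslash\HH$.

\begin{proposition}\label{key}
If $\gamma\in\Gamma$ and $A=\rho(\gamma)$ is admissible, then
\[
|D_A|^{-1}\sum_{d\in D_A}Z(E,d\gamma)=Z(\Sigma,\gamma)\,P_A(y).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{adm}, no matrix in $D_AA\NN$ has the eigenvalue $1$. By Theorem \ref{trace}, we may compute all the traces on $T$-invariant forms.

For a set $S$ of ordered pairs $(i,j)$, $i\neq j$, let $e^S$ be the wedge product, in some order, of the corresponding elements of the basis dual to $\{e_{ij}\}$. Let $\mathcal E_S$ be the space of forms on $E$ that lift to $\omega\wedge e^S$, with $\omega$ a form on $\HH$. Both $\NN$ and the metrics $g_x$ are diagonal in this basis, so the space of $T$-invariant forms is the orthogonal direct sum of the $\mathcal E_S$. The exterior derivative preserves each summand. Its adjoint preserves $T$-invariant forms, and therefore also preserves each summand. Hence so does the Laplacian.

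Let $\sigma$ be the permutation underlying $A$. The map $(d\gamma)^*$ permutes the $\mathcal E_S$, and only the $\sigma$-stable sets $S$ contribute to its trace. The group $D_A$ acts on $\mathcal E_S$ by a character, so after averaging only those $S$ remain for which $e^S$ is also fixed by $D_A$.

Consider such a set $S$. Off the polygon, it contains $(i,j)$ if and only if it contains $(j,i)$. On the polygon, it consists of none, one or both of the directed cycles $\{(i,\sigma i)\}$ and $\{(\sigma i,i)\}$. In all cases
\[
\sum_{(i,j)\in S}(x_i-x_j)=0\qquad\text{for every }x\in\R^4 .
\]
Thus $e^S$ has length $1$ for every $g_x$, and it is fixed by $\NN$. Since the fibers have volume $1$, the map $\omega\mapsto\omega\wedge e^S$ is an $L^2$-isometry from the forms on $\Sigma$ onto $\mathcal E_S$. It commutes with the exterior derivative, hence with the Laplacian. If $A^*e^S=c_Se^S$, the contribution of $S$ is therefore $(-y)^{|S|}c_S\,Z(\Sigma,\gamma)$.

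Finally, $\det(\Id-y\,dA)=\sum_q(-y)^q\tr\Lambda^q(dA)$. Averaging this over $D_A$ selects the same sets $S$, and shows that the sum of the $(-y)^{|S|}c_S$ is $P_A(y)$.
\end{proof}

To add up these identities for different $A$, we need the factor $Z(\Sigma,\gamma)$ to be the same in all of them. We arrange this by giving $\Sigma$ extra isometries, which need not lift to $E$.

\begin{proof}[Proof of Theorem \ref{poly}]
Write $n=2j+14$, so that $j\ge2$. By Lemma \ref{span} and \eqref{pal},
\begin{equation}\label{expand}
P(y)=\sum_\nu c_\nu P_{A_\nu}(y)\det(\Id-yB_\nu),
\end{equation}
with $c_\nu\in\Q$, $A_\nu$ admissible and $B_\nu\in\mathcal B\subset\Z_4^j$.

We first define the finite groups. Let $q=[\A:\NN]$, a multiple of $24$, and let $Q=\A/\NN\times\Z_q$. Embed $Q$ in $\operatorname{Sym}(Q)\times\Z_2$ by left translation and by the parity of the second coordinate. If $m$ is prime to $q$, every element $(A\NN,m)$ has order $q$, so it acts on $Q$ with all cycles of length $q$. Hence all these elements are conjugate in $\operatorname{Sym}(Q)\times\Z_2$ to $\tau=(\NN,1)$.

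The group $Q$ acts on $D$ by conjugation through $\A/\NN$. Let
\[
G=(D\rtimes Q)\times\Z_4^j,\qquad g_\nu=\big((A_\nu\NN,1),B_\nu\big),\qquad
f_0=\sum_\nu\frac{c_\nu}{|D_{A_\nu}|}\,1_{D_{A_\nu}g_\nu}.
\]
For $m>0$ prime to $|G|$, the map $g\mapsto g^m$ is a bijection of $G$. It sends $D_{A_\nu}g_\nu$ into, and hence onto, $D_{A_\nu}g_\nu^m$. Let $f$ be the average of $f_0$ over the group of permutations of $G$ generated by these bijections and the conjugations. This is a rational class function. Take $N,a,b$ from Lemma \ref{groups}.

Next we define the manifold. Apply Lemma \ref{surface} with $\Omega_0=S_N\times\operatorname{Sym}(Q)$, $\alpha=(a,\tau)$ and $\beta=(b,\tau)$. Let $\Gamma\subset\Pi$ be the preimage of $S_N\times Q$. The homomorphism $\Gamma\to S_N\times Q\to\A/\NN$ factors through a subgroup of a free group, so it lifts to $\rho\colon\Gamma\to\A$, and $\rho(\Gamma_0)\subset\NN$. Form $E$ as above. The group $(D\rtimes\Gamma)/\Gamma_0=S_N\times(D\rtimes Q)$ acts on $E$, so $S_N\times G$ acts on $X=E\times T^{2j}$. If $s\ne1$, then $(s,g)$ covers a nontrivial deck transformation of $\Sigma$, so it has no fixed point.

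Fix $s\in S_N$ and $m>0$ prime to $|G|$. If $\gamma\in\Gamma$ maps to $(s,(A_\nu^m\NN,m))$, then $\rho(\gamma)\in A_\nu^m\NN$. Also $Z(\Sigma,\gamma)=Z(\Sigma,(s,\tau))$, since the two isometries are conjugate in $\Omega$, and $B_\nu^m=B_\nu^{\pm1}$. Lemma \ref{adm}(iii), Proposition \ref{key}, \eqref{torus} and \eqref{expand} now give
\[
\sum_{g\in G}f_0(g)\,Z(X,(s,g^m))=Z(\Sigma,(s,\tau))\,P(y).
\]
The right side does not depend on $m$, and $Z(X,(s,\cdot))$ is a class function. Averaging, we get
\[
\sum_{g\in G}f(g)\,Z(X,(s,g))=Z(\Sigma,(s,\tau))\,P(y).
\]
Proposition \ref{crit} and \eqref{surf} yield two quotients $M,M'$ of $X$ that satisfy the required identity. Both actions of $H$ are free on $\Sigma$, so $M$ and $M'$ are $T^{n-2}$-bundles over quotients of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J=\{p_0,\dots,p_s\}$ and
\[
W(y)=\sum_{i=0}^s\frac{y^{p_i}}{\prod_{l\ne i}(p_i-p_l)} .
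\]
The coefficient of $y^p$ in $W$ vanishes exactly for $p\in I$. The value of $(y\frac{d}{dy})^kW$ at $y=1$ is the divided difference of $x^k$ at $p_0,\dots,p_s$, which is zero for $k<s$. Hence $(1-y)^s$ divides $W$.

If $n$ is even and $s\ge2$, apply Theorem \ref{poly} with $\epsilon=1$ and $P=W/(1-y)^2$. In case (iii), $1-y^2$ divides $W$, and we take $\epsilon=-1$ and $P=W/(1-y^2)$. If $n$ is odd and $s\ge3$, apply Theorem \ref{poly} in dimension $n-1$, with $\epsilon=1$ and $P=W/(1-y)^3$, and multiply both manifolds by a circle. In each case $Z(M)-Z(M')$ is the product of $W(y)$ by a function of $t$ that is not identically zero.
\end{proof}

\begin{remark}
The case $J=\emptyset$ is realized by isospectral flat tori, and $J=\{p\}$ with $p\ne n/2$ is excluded by Remark \ref{obs}. For even $n\ge18$, the only complements that this article does not decide are therefore $\{n/2\}$ and the pairs of degrees of opposite parity. For odd $n\ge19$, the undecided complements have two or three elements. We do not claim that the bound $n\ge18$ is optimal.
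\end{remark}

\end{document}
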